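\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{example}[proposition]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\GC}{\Gamma^{\mathrm{Ch}}}

\title{The Price of a Correct Herd}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sponsor pays agents who act in sequence. Each agent sees a private signal and may
buy a public test. We find the least expected budget, over all schemes of nonnegative
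payments, that holds the probability of a wrong herd to $\eps$. A finite budget
eliminates wrong herds exactly when, in every state, each alternative that calls for
another action can be refuted by a test or favored arbitrarily strongly by a signal.
With bounded signals and an irrefutable alternative, the budget grows like
$\log(1/\eps)$. We determine its exact coefficient for two states and arbitrary
signals, and for any finite number of states when signals take finitely many values
and have linearly independent distributions. With two states the coefficient is
Chernoff's constant. With more it is the value of a dynamic persuasion problem and can
be an arbitrarily small fraction of that constant. The sponsor saves by keeping the
public undecided between two states while evidence accumulates against a third.
\end{abstract}

\noindent\textit{Keywords:} Information cascades, Social learning, Costly
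verification, Limited liability, Sequential design of experiments\\
\textit{JEL classification:} D83; D82; D86

\section{Introduction}

Suppose that hospitals decide, one after another, which of several treatments to
adopt. Each has some experience of its own, sees what the others chose, and can pay
for a trial whose result is published. Eventually nobody runs a trial and everybody
adopts the same treatment, which may be the wrong one. A foundation would like to make
this unlikely. It can reward a trial, a particular finding, or the adoption of an
unpopular treatment, and it can revise its offer as the record grows. How much must it
spend?

\citet{CL} study this situation with two states, a binary signal, and a test that can
prove one of the states. They take the bounty for proof as given and show that raising
it can make a wrong cascade more likely in the provable state. They leave open what a
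sponsor should offer. We solve the sponsor's problem to first order, allowing many
states, actions and tests, and every scheme of nonnegative payments.

Take their leading example. The states are equally likely, the signal is correct with
probability $3/4$, and a test costs $7/10$ and succeeds half the time in the provable
state. A bounty of two leaves a wrong cascade with probability about $0.07$. Bringing
this probability down to $\eps$ with a fixed bounty takes a budget of order at least
$1/\eps$. The least budget is asymptotically about $0.121\log(1/\eps)$. It is attained
by a bounty for proof that is just large enough to make an agent with a favorable
signal investigate. Her decision then discloses her signal, and the sponsor obtains
this information along with the test.

The general analysis starts from a bound that no scheme can evade. The expected number
of agents who test or leave the consensus is at most linear in the budget. A finite
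budget therefore buys only finitely many such events. Theorem~\ref{thm:finite} says
exactly when they suffice to eliminate wrong herds. Theorem~\ref{thm:price}, our main
result, gives the price of accuracy when evidence has to be accumulated in bounded
steps.

One might expect this price to come from the classical rule of \citet{Chernoff}: find
out which state is likely, then buy the cheapest evidence that confirms it. With two
states this is right. With three it can be too expensive by an arbitrarily large
factor, even when there are no tests. Once the public is nearly certain, an agent who
takes an unpopular action must be compensated for an almost certain loss. While the
public is torn between two states, she may need very little to take either action. The
sponsor can use her choice to gather evidence against a third state, provided that the
choice says nothing about the first two. The price is the value of a problem in which
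the sponsor decides how to release information and what to buy at each stage.

Section~\ref{sec:lit} reviews earlier work and Section~\ref{sec:model} sets out the
model. Section~\ref{sec:pay} studies the payment to a single agent.
Section~\ref{sec:price} contains the two theorems and their applications.
Section~\ref{sec:ext} lets the sponsor care about the actions taken along the way and
shows that it never needs to observe the state. The longer proofs are in
Appendix~\ref{app}.

\section{Related literature}\label{sec:lit}

Wrong herds arise in \citet{Banerjee} and \citet{BHW}, and persist when information is
costly \citep{BV,Ali}. With two states, unbounded private beliefs remove them
\citep{SS}. With more states, learning depends jointly on signals and preferences
\citep{KLLR}. \citet{Chen} shows that if a condition called pairwise escapability
fails, wrong herds occur from every full-support prior, and that if it holds they may
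still occur. In the absence of tests, this condition is the one in
Theorem~\ref{thm:finite}. It thus characterizes the environments in which a finite
budget restores learning.

Several papers intervene with money. \citet{SST} decentralize the welfare optimum with
two states, using transfers that depend on the successor's action. \citet{BK} and
\citet{Blum} study payments that make agents reveal their signals. \citet{FKKK} find
the trade-off between payments and rewards when agents explore and have no private
information. The closest paper is \citet{BHJ}. With two states and unbounded signals
that have regular tails, they show that arbitrarily small expected payments can make
the expected number of mistakes finite. (Our budget is what they call expenditure.)
\citet{PRSS} find the best error rate with two states when some agents follow their
signals without being paid. To our knowledge, the least cost of a given accuracy has
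not been determined before, even in the binary model.

Our benchmark is the constant of the sequential design of experiments
\citep{Chernoff,GL,NV}, and we use the change-of-measure argument of that literature.
There the cost of an experiment does not depend on the current belief. Here it does,
because the person who performs it must be given a reason to do so. This brings in the
splitting of beliefs familiar from \citet{KG}. We borrow three further devices:
challenging an incumbent hypothesis with summable false alarms \citep{Cover},
producing a splitting by a stopped random walk \citep{MS}, and inverting a matrix of
conditional probabilities to construct payments \citep{CM}.

\section{Model}\label{sec:model}

The state $\theta$ lies in a set $\Theta$ of $m$ elements and has a full-support prior
$\pi$. At each date $t=1,2,\ldots$ a new agent sees the public history $H_t$ and a
private signal with density $f_\theta>0$. She may run one test $k$ from a finite,
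possibly empty, list. It costs $c_k>0$ and has finitely many outcomes. Signals and
outcomes are independent given the state. She then chooses an action $a$ from a finite
set and earns $u(a,\theta)$. Her \emph{record} $r_t$ consists of the test and its
outcome, if any, and her action. The history lists all earlier records, and $\mu_t$ is
the public belief given $H_t$. Agents have no other way to communicate.

\begin{assumption}\label{as:id}
Any two states differ in the distribution of the signal or of some test.
\end{assumption}

\begin{assumption}\label{as:tie}
There is no belief at which two different actions are both optimal after almost every
signal.
\end{assumption}

The second assumption prevents the action from serving as a free message. It holds,
for example, if agents want to match the state and the $f_\theta$ are linearly
independent. It implies that each state has a unique correct action $a^*(\theta)$. We
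assume that $a^*$ is not constant. The \emph{loss} from a record $r$ is
\[
 \ell(r,\theta)=u(a^*(\theta),\theta)-u(a,\theta)+c_k,
\]
with $c_k=0$ if there is no test. Let $M$ be its largest value and $\gamma$ its
smallest positive value. The only record with no loss in state $\theta$ is $r^\theta$,
in which the agent does not test and takes $a^*(\theta)$.

A sponsor commits to a \emph{scheme}. At each history it publicly offers payments
$\tau(r,\theta)\geq0$. The agent maximizes her expected payment less her loss. When
she is indifferent she does as the sponsor wishes. Payments that depend on the state
are a convenience. Section~\ref{sec:settle} obtains the same results when they depend
only on what the public observes.

Write $\tau_t$ and $\ell_t$ for the realized payment and loss. The \emph{budget} of a
scheme is $\E\sum_t\tau_t$ and its \emph{risk} is
$\limsup_t\Pr(a_t\neq a^*(\theta))$. We study
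\[
 B(\eps)=\inf\{\text{budget}:\text{risk}\leq\eps\},\qquad L=\log(1/\eps).
\]

State $\theta$ \emph{refutes} state $j$ if some test has an outcome that is possible
in $\theta$ and impossible in $j$. We call $j$ a \emph{rival} of $\theta$ if
$a^*(j)\neq a^*(\theta)$ and $\theta$ does not refute $j$. A rival is \emph{hard} if
$\log(f_j/f_\theta)$ is bounded. Bounds on densities are understood almost everywhere.
We write $\|\cdot\|$ for the $\ell^1$ norm, and $\Pr_\theta$ and $\E_\theta$ for
conditioning on the state. The letter $C$ denotes a positive constant that may change
from line to line and does not depend on the scheme, the date or $\eps$.

\section{What does the sponsor pay for?}\label{sec:pay}

A \emph{plan} $o$ specifies a test, or none, and an action after each outcome. Let
$Q^o_\theta$ be the distribution of its record. A \emph{rule} $x$ assigns a lottery
over plans to each signal. In state $\theta$ it produces a distribution $P^x_\theta$
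of records and an expected loss $\ell_\theta(x)$. The evidence it supplies against $j$
is
\[
 D_{\theta j}(x)=\sum_rP^x_\theta(r)\log\frac{P^x_\theta(r)}{P^x_j(r)}.
\]
This is finite when $j$ is a rival of $\theta$.

The offer $\tau=\ell$, which we call \emph{insurance}, makes the agent willing to
follow any rule. It is usually not the cheapest way to induce one. For a belief $\nu$
and a set $K\supseteq\supp\nu$, define $W(\nu,K,x)$ as the infimum of
$\sum_{\theta,r}P^x_\theta(r)w(r,\theta)$ over arrays $w\geq0$ that vanish for
$\theta\notin K$ and under which, for almost every signal $s$, the rule $x$ uses only
plans maximizing
\begin{equation}\label{eq:ic}
 \sum_\theta f_\theta(s)\sum_rQ^o_\theta(r)
 \bigl[w(r,\theta)-\nu(\theta)\ell(r,\theta)\bigr].
\end{equation}
Substituting $w=\mu(\theta)\tau$ shows that $W(\mu,\supp\mu,x)$ is the least expected
payment that induces $x$ at public belief $\mu$. A set $K$ larger than $\supp\nu$
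represents states that are very unlikely but still possible. The sponsor can offer
large prizes in those states at a moderate expected cost. With finitely many signals,
$W$ is the value of a linear program.

\begin{lemma}\label{lem:W}
We have $W(\nu,K,x)\leq\sum_\theta\nu(\theta)\ell_\theta(x)$, with equality if $\nu$
is degenerate. The function $W$ is nonincreasing in $K$. On beliefs supported in $K$
it is convex and $M$-Lipschitz in $\nu$.
\end{lemma}

\begin{proof}
Insurance gives the inequality. If $\nu$ is concentrated on $\theta$, the agent can
produce $r^\theta$ without loss, so she must be paid at least $\ell_\theta(x)$.
Monotonicity is immediate. Convexity holds because \eqref{eq:ic} is linear in
$(w,\nu)$. To pass from $\nu$ to $\nu'$, add
$(\nu'(\theta)-\nu(\theta))\ell(r,\theta)+M(\nu(\theta)-\nu'(\theta))_+$ to
$w(r,\theta)$. This number lies between zero and $M|\nu'(\theta)-\nu(\theta)|$, and
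\eqref{eq:ic} changes by the same amount for every plan.
\end{proof}

Insurance gives the sponsor a simple way to learn the state. List one rule for each
test, in which the agent always runs that test. For each pair of states with different
signal distributions, add a rule whose action indicates whether the signal lies in a
set on which they differ. An \emph{inquiry of length $n$} has insured agents go
through this list $n$ times. It costs at most $Cn$. By Assumption~\ref{as:id} and
Hoeffding's inequality, it yields an estimate of the state that is wrong with
probability at most $Ce^{-n/C}$ in every state. With the same exceptional probability,
it gives posterior zero to every state that the true state refutes.

Now consider an arbitrary scheme. Let $a^0_t$ be a best action at $\mu_t$. Agent $t$
\emph{departs} if she tests or takes an action other than $a_t^0$. Put
\[
 \alpha_t=\Pr(t\text{ departs}\mid H_t),\qquad b_t=\E[\tau_t\mid H_t],\qquad
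 \Delta_t=\E[\|\mu_{t+1}-\mu_t\|^2\mid H_t].
\]
Public beliefs are a martingale, so $\E\sum_t\Delta_t\leq m$.

\begin{lemma}\label{lem:depart}
Under every scheme and for every $T\leq\infty$,
\[
 \E\sum_{t\leq T}\alpha_t\leq C\Bigl(1+\E\sum_{t\leq T}\tau_t\Bigr).
\]
If the budget is finite, then almost surely all but finitely many agents take the same
action without testing.
\end{lemma}

\begin{proof}
Let $I(\mu)$ be the gain from using one private signal at belief $\mu$. Let $g(\mu)$
be the gap between the best and second-best actions at $\mu$. Both functions are
continuous, and by Assumption~\ref{as:tie} they never vanish together. Hence
$I+\min\{\gamma,g\}\geq\delta$ for some $\delta>0$.

The agent could decline to test and act on her signal. Since payments are nonnegative,
\[
 b_t\geq I(\mu_t)+\E\bigl[c_{k_t}+u(a_t^0,\theta)-u(a_t,\theta)\mid H_t\bigr].
\]
Evaluate the bracket given her record, that is, at belief $\mu_{t+1}$. It is zero if
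she does not depart. Otherwise it is at least
$\min\{\gamma,g(\mu_t)\}-M\|\mu_{t+1}-\mu_t\|$. By Cauchy--Schwarz,
\begin{equation}\label{eq:depart}
 b_t\geq I(\mu_t)+\alpha_t\min\{\gamma,g(\mu_t)\}-M\sqrt{\alpha_t\Delta_t}
 \geq\frac{\delta}{2}\alpha_t-\frac{M^2}{2\delta}\Delta_t.
\end{equation}
Summing gives the bound. With a finite budget there are finitely many departures, and
the first inequality in \eqref{eq:depart} gives $\E\sum_tI(\mu_t)<\infty$. The
limiting belief therefore has $I=0$ and $g>0$, so $a^0_t$ is eventually constant.
\end{proof}

Thus every scheme with a finite budget ends in a herd, and its risk is the probability
that the herd is wrong.

\section{The budget and the risk of a wrong herd}\label{sec:price}

\subsection{When a finite budget is enough}

Suppose that the public believes in $\theta$, and the sponsor offers a prize to anyone
who departs and turns out to be right. If a rival $j$ occasionally produces very strong
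signals in its own favor, the prize will eventually be claimed in state $j$. In state
$\theta$ it may never be claimed, and this silence is evidence obtained without
payment.

\begin{theorem}\label{thm:finite}
$B(0)<\infty$ if and only if $f_j/f_\theta$ is unbounded for every state $\theta$ and
every rival $j$ of $\theta$.
\end{theorem}

\begin{proof}
Suppose that $j$ is a rival of $\theta$ with $f_j\leq\Lambda f_\theta$, and that some
scheme has a finite budget and zero risk. Let $\alpha_{i,t}$ be the conditional
probability of a departure in state $i$. Whether the agent departs is determined by
her plan, so $\alpha_{j,t}\leq\Lambda\alpha_{\theta,t}$. Let $Y_t$ be the likelihood
ratio of $j$ to $\theta$ for the first $t$ records. In state $\theta$ each of its
factors is positive, and a date without a departure contributes at least
$1-\Lambda\alpha_{\theta,t}$. By Lemma~\ref{lem:depart}, almost surely there are
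finitely many departures and $\sum_t\alpha_{\theta,t}<\infty$. Hence $\liminf Y_t>0$.
The herd in state $\theta$ is almost surely on $a^*(\theta)$, so Fatou's lemma gives
\[
 \liminf_t\Pr\nolimits_j(a_t=a^*(\theta))
 \geq\liminf_t\E_\theta\bigl[Y_t\mathbf1\{a_t=a^*(\theta)\}\bigr]>0.
\]
This contradicts zero risk.

For the converse, fix $\eta>0$ with $\eta+(2M+4m)\eta/\gamma\leq1/2$. The scheme
proceeds in rounds. A round starts with inquiries of a fixed length. They are repeated
until some state $\theta$ has public probability at least $1-\eta$ and every state
that it refutes has probability zero. After an inquiry, the expected public
probability of the false states is $\E[1-\sum_i\mu(i)^2]\leq2\E[1-\max_i\mu(i)]$,
which is at most twice the error of the estimate. So if the length is large enough,
each inquiry achieves the goal with probability at least $1/2$ from any belief.

The sponsor then keeps a \emph{watch}, which ends at the first record other than
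$r^\theta$. Such a record pays nothing in state $\theta$ and $M+w_{i,t}/\mu_t(i)$ in
each possible state $i\neq\theta$. The record $r^\theta$ pays nothing. Number the
dates from the start of the watch, and let $h_{i,t}$ be the probability in state $i$
that it ends at $t$, given that it has lasted until then. Set
\[
 w_{i,t}=\eta\,2^{-\lfloor h_{i,1}+\cdots+h_{i,t-1}\rfloor}
\]
if $i$ is a rival of $\theta$ with positive probability, and $w_{i,t}=0$ otherwise.
The dates with a given exponent have total hazard at most two. Therefore
$\sum_tw_{i,t}h_{i,t}\leq4\eta$, and the expected payment in the watch is at most
$(M+4m)\eta$.

Let $G$ be the advantage in \eqref{eq:ic} of any other plan over the plan that
produces $r^\theta$. For each $j\neq\theta$,
\[
 w_{j,t}f_j-Mf_\theta\ \leq\ G\ \leq\
 -\gamma\mu_t(\theta)f_\theta+\sum_{i\neq\theta}\bigl(2M\mu_t(i)+w_{i,t}\bigr)f_i.
\]
If $\sum_th_{j,t}$ were finite for a possible rival $j$, then $w_{j,t}$ would be
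bounded away from zero. The left inequality and the unboundedness of $f_j/f_\theta$
would then bound $h_{j,t}$ away from zero, which is a contradiction. So the watch ends
almost surely in every possible rival state.

Next integrate the right inequality over the agents who end the watch, for whom
$G\geq0$. This gives
\[
 \gamma\mu_t(\theta)h_{\theta,t}
 \leq\sum_{i\neq\theta}\bigl(2M\mu_t(i)+w_{i,t}\bigr)h_{i,t}.
\]
Weight by the probability of reaching $t$ and sum. The probability that the state is
$\theta$ and the watch ends is at most $(2M+4m)\eta/\gamma$. So the watch ends with
probability at most $1/2$.

When a watch ends, a new round begins. The expected number of rounds is at most two,
and each has bounded expected cost. In the last round everyone eventually takes
$a^*(\theta)$, and the true state is almost surely neither refuted by $\theta$ nor a
rival of it. The herd is therefore correct.
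\end{proof}

\subsection{The price of accuracy}

To reach risk $\eps$ in state $\theta$, the public needs about $L$ units of evidence
against every rival. A sponsor who first identifies the likely state and then buys
this evidence pays about $\GC L$, where
\begin{equation}\label{eq:chernoff}
 \GC=\sum_\theta\pi(\theta)G_\theta,\qquad
 G_\theta=\inf\Bigl\{\sum_xn(x)\ell_\theta(x):
 \sum_xn(x)D_{\theta j}(x)\geq1\text{ for all rivals $j$ of }\theta\Bigr\}.
\end{equation}
Here $n\geq0$ has finite support. This is Chernoff's constant for our environment. It
is finite by Assumption~\ref{as:id}.

A useful rule is to take $a^*(\theta)$ unless the signal lies in a set $E$, and a
fixed wrong action if it does. Put $\varphi(y)=y-1-\log y$. Applying
$\log y\geq1-1/y$ to the term for the correct action gives
\begin{equation}\label{eq:phi}
 \frac{D_{\theta j}(x)}{\ell_\theta(x)}\geq
 \frac1M\,\varphi\!\left(\frac{\Pr_j(E)}{\Pr_\theta(E)}\right).
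\end{equation}
If $j$ is a rival that is not hard, the right side can be made arbitrarily large. Hence
$G_\theta=0$ when $\theta$ has no hard rival.

The sponsor can also buy evidence before the likely state is known. To be used for
order $L$ periods at such a belief, a rule must leave the remaining uncertainty intact.
Call $x$ \emph{admissible} at $(\nu,K)$ if $P^x_\theta$ is the same for all
$\theta\in\supp\nu$, and every record possible under this common distribution is
possible in every state of $K$.

\begin{definition}\label{def:agenda}
An \emph{agenda} is a finite rooted tree. Each node $v$ has a probability $p_v>0$, a
belief $\nu_v$, a set $K_v\supseteq\supp\nu_v$, and amounts $n_v(x)\geq0$ of finitely
many rules admissible at $(\nu_v,K_v)$. We require the following.
\begin{enumerate}
\item[(i)] The root has $p_v=1$ and $\nu_v=\pi$. At a node that is not a leaf,
$p_v\nu_v$ is the sum of $p_{v'}\nu_{v'}$ over its children $v'$, and
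$K_{v'}\subseteq K_v$.
\item[(ii)] The belief at each leaf is concentrated on one state $\theta$. On the path
to that leaf, $\sum_v\sum_xn_v(x)D_{\theta j}(x)\geq1$ for every rival $j$ of $\theta$.
\end{enumerate}
For $\beta\geq0$, the cost of the agenda is
\begin{equation}\label{eq:cost}
 \sum_vp_v\sum_xn_v(x)\Bigl[W(\nu_v,K_v,x)
 +\beta\sum_\theta\nu_v(\theta)\ell_\theta(x)\Bigr].
\end{equation}
Let $\Gamma_\beta$ be the infimum of this cost over agendas, and write
$\Gamma=\Gamma_0$.
\end{definition}

In an agenda, information can be released free of charge in any way consistent with
Bayes' rule. Only the evidence bought between releases is paid for. The weight $\beta$
on losses will be used in Section~\ref{sec:welfare}. An agenda is \emph{immediate} if
it buys nothing at the root and all children of the root are leaves. By
Lemma~\ref{lem:W}, the infimum over immediate agendas is $(1+\beta)\GC$.

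\begin{theorem}\label{thm:price}
\leavevmode
\begin{enumerate}
\item[(i)] In every environment, $B(\eps)\leq(\GC+o(1))L$ as $\eps\to0$. If no rival
is hard, $B(\eps)=o(L)$. If some rival is hard, $B(\eps)\geq L/C-C$.
\item[(ii)] Suppose that there are two states, or that there are finitely many signals
and the $f_\theta$ are linearly independent. Then
\[
 \lim_{\eps\to0}\frac{B(\eps)}{\log(1/\eps)}=\Gamma.
\]
\item[(iii)] With two states, $\Gamma_\beta=(1+\beta)\GC$ for every $\beta\geq0$.
\end{enumerate}
\end{theorem}

Linear independence is generic when there are at least as many signals as states. The
theorem follows from two bounds, proved in Appendix~\ref{app}. Call a collection of
records \emph{$\eps$-decisive} if some function of them equals $a^*(\theta)$ with
probability at least $1-\eps$. Write $J_T=\E\sum_{t\leq T}(\tau_t+\beta\ell_t)$.

\begin{proposition}\label{prop:lower}
Suppose that there are two states or finitely many signals. For small $\eps$, every
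scheme whose first $T$ records are $\eps$-decisive has
$J_T\geq\Gamma_\beta L-CL^{5/6}$.
\end{proposition}

\begin{proposition}\label{prop:upper}
Fix an agenda with cost $V$. Suppose that it is immediate, or that there are finitely
many signals and the $f_\theta$ are linearly independent. For small $\eps$ there is a
scheme that stops paying after an almost surely finite number $\sigma$ of agents,
whose records are $\eps$-decisive, and that has $J_\sigma\leq(V+o(1))L$.
\end{proposition}

The first bound turns an arbitrary scheme into an agenda. A scheme with a budget of
order $L$ has order $L$ departures, but the public belief has bounded quadratic
variation. Almost all departures must therefore come from rules that barely move it.
For the second bound, any fixed release of information can be produced by a bounded
expected number of insured agents. Their cost is negligible next to $L$.

\begin{proof}[Proof of Theorem~\ref{thm:price}]
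With two states, a rule that is admissible at a nondegenerate belief supplies no
evidence. At a degenerate belief $W$ equals the loss. This gives (iii).

After the scheme of Proposition~\ref{prop:upper} stops, an agent can take the action
that the decisive records indicate. Thus
\begin{equation}\label{eq:after}
 \E[\ell_t\mathbf1\{t>\sigma\}]\leq M\eps,
\end{equation}
and the risk is at most $M\eps/\gamma$. Rescaling $\eps$ gives the upper bounds in (i)
and (ii). By \eqref{eq:phi}, $\GC=0$ if no rival is hard.

Conversely, if the risk is at most $\eps$, then the first $T$ records are
$2\eps$-decisive for some $T$. Proposition~\ref{prop:lower} gives the lower bound in
(ii). Lemmas~\ref{lem:depart} and~\ref{lem:evidence} give the lower bound in (i).
\end{proof}

The infimum defining $\Gamma_\beta$ ranges over trees of any size. With finitely many
signals it is approximated by finite-dimensional problems at a known rate. The proof
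is in Appendix~\ref{app:finite}.

\begin{proposition}\label{prop:finite}
With finitely many signals there is a finite set of rules such that, for every integer
$n\geq1$, some agenda that buys only these rules has depth at most $Cn$, at most $m$
children at each node, and cost at most $\Gamma_\beta+C/n$.
\end{proposition}

\subsection{Why keep the public in suspense?}

The gap between $\Gamma$ and $\GC$ appears already in the classical herding model.

\begin{example}\label{ex:three}
There are three states, three actions and no tests. An agent earns one if she matches
the state and zero otherwise. For $0<h\leq1/4$, the prior and the signal distributions
are
\[
 \begin{array}{c|c|ccc}
 \theta&\pi&+&-&*\\ \hline
 1&(1-h)/2&1/2&1/2-h^2&h^2\\
 2&(1-h)/2&1/2&1/2-h&h\\
 3&h&3/4&1/4-h^2&h^2
 \end{array}
\]
These distributions are linearly independent. The rare signal $*$ separates states one
and two cheaply. No signal separates states one and three sharply.
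\end{example}

\begin{proposition}\label{prop:suspense}
In Example~\ref{ex:three}, $\GC\geq3/10$ for every $h$, while $\Gamma\to0$ as $h\to0$.
\end{proposition}

\begin{proof}
The ratio $f_3/f_1$ lies in $[3/7,3/2]$, where $\varphi(y)\leq|y-1|$. For every rule,
\[
 D_{13}(x)=\sum_rP_1^x(r)\,\varphi\!\left(\frac{P_3^x(r)}{P_1^x(r)}\right)
 \leq\|P_3^x-P_1^x\|
 \leq2\sum_{r\neq r^1}|P_3^x(r)-P_1^x(r)|\leq\frac87\,\ell_1(x).
\]
Hence $G_1\geq7/8$ and $\GC\geq21/64$.

Now let the agenda first reveal only whether the state is three. If it is not, the
belief is $\nu=(1/2,1/2,0)$, and we keep $K=\Theta$. Let $x$ prescribe action one
after $+$ and action two otherwise. Action one has probability $1/2$ in both states
one and two, so $x$ is admissible. Moreover
$D_{13}(x)=D_{23}(x)=\frac12\log\frac43>1/7$.

Set $w=2h$ for action one in state three and for action two in state one, and $w=0$
otherwise. Action three is dominated. The advantage of action one over action two in
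\eqref{eq:ic} is
\[
 \tfrac12(f_1-f_2)+2h(f_3-f_1)=\tfrac12\bigl(h,\,-h^2,\,-(h-h^2)\bigr)
\]
at the signals $+,-,*$. So $x$ is optimal for the agent and
$W(\nu,\Theta,x)\leq5h/2$. Buy seven units of $x$ and then reveal the state.

In states one and two only the other of these two states remains to be excluded. By
\eqref{eq:phi} with $E=\{*\}$, this costs at most $1/\varphi(1/h)$ and $1/\varphi(h)$,
respectively. In state three, a wrong action after $+$ has loss $3/4$ and supplies
more than $1/8$ against both rivals, so it does the job for at most six. Altogether,
\[
 \Gamma\leq24h+\frac1{2\varphi(1/h)}+\frac1{2\varphi(h)}\longrightarrow0.\qedhere
\]
\end{proof}

The question that is cheap to settle is settled last. As long as it remains open, most
agents are nearly indifferent between two actions, and a small bet makes them disclose
what they know about the expensive question.

\subsection{The best bounty for proof}

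Return to the model of \citet{CL}. The states and actions are zero and one, and
matching pays one. The signal is correct with probability $q\in(1/2,1)$. A test costs
$c$. It succeeds with probability $p\in(0,1)$ in state one and never in state zero. Put
\[
 d=(2q-1)\log\frac q{1-q},\qquad e=\log\frac1{1-p}.
\]
Identify a belief with the probability $\mu$ of state one. Let $y_0(\mu)$ and
$y_1(\mu)$ be the private beliefs after a low and a high signal.

\begin{corollary}\label{cor:bounty}
Without the test, $\Gamma=(1-q)/d$. With it,
\[
 \Gamma=\pi(0)(1-q)\min\Bigl\{\frac1d,\ \frac c{d+(1-q)e}\Bigr\}.
\]
If the second term is the minimum, as it is when $c\leq1$, the following scheme has
risk at most $\eps$ and budget $\Gamma L+O(1)$. Pay $c/(p\,y_1(\mu_t))$ for the first
proof and nothing else, and withdraw the offer once $\mu_t\leq\eps$.
\end{corollary}

\begin{proof}
State one refutes state zero, so $G_1=0$. We have
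$G_0=\min_x\ell_0(x)/D_{01}(x)$, and by convexity of relative entropy pure rules
suffice. Let $z$ be the probability of a test in state zero. If the two types produce
the same record in that state, then $D_{01}=ez$ and the ratio is at least $c/e$.
Otherwise $D_{01}=d+ez$. If some type then takes action one in state zero, the ratio
is at least
\[
 \frac{1-q+cz}{d+ez}\geq\min\Bigl\{\frac{1-q}d,\frac ce\Bigr\}.
\]
If neither does, exactly one type tests, so $z\geq1-q$ and the ratio is at least
$c(1-q)/(d+(1-q)e)$. This last number is below $c/e$. It is attained when only the
high type tests, and $(1-q)/d$ is attained when agents follow their signals. Without
the test only the latter option exists, in either state.

Under the stated bounty the high type is always willing to test, and each test has an
expected payment of at most $c$. In state one the expected number of tests is at most
$1/p$. As $\mu\to0$, the low type's gain from testing tends to $c((1-q)^2/q^2-1)<0$,
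so she abstains below some $\bar\mu>0$. In state zero the expected public odds shrink
by a factor of at most $1-pq$ at each date before withdrawal. The expected time spent
above $\bar\mu$ is therefore bounded. Below $\bar\mu$, each date has a test with
probability $1-q$ and lowers the log odds by $d+(1-q)e$ in expectation. The log odds
have bounded increments and nonpositive drift. By optional stopping, the expected
number of these dates before withdrawal is at most $(L+O(1))/(d+(1-q)e)$. This gives
the bound on the budget, and Proposition~\ref{prop:lower} shows that its leading term
cannot be improved.\footnote{For this particular scheme the same optional stopping
identity also gives the matching lower bound with error $O(1)$.} At withdrawal, action
zero is wrong with probability at most $\eps$.
\end{proof}

Compare this with a fixed bounty $R$. Corollary~5.10 of \citet{CL} states that a wrong
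cascade in state one is at least $\rho$ times as likely as a correct cascade in state
zero, where $\rho\geq1/(C(1+R))$. A small risk $\eps$ thus requires $R\geq1/(C\eps)$.
The first agent then tests after either signal, so the budget is at least
$\pi(1)pR$.

\section{Robustness and extensions}\label{sec:ext}

\subsection{A sponsor who values the actions along the way}\label{sec:welfare}

Suspense saves money, but agents make mistakes while it lasts. Suppose that the sponsor
cares about the first $T$ agents and puts weight $\beta>0$ on their losses, which
include the cost of testing.

\begin{theorem}\label{thm:welfare}
Under the hypotheses of Theorem~\ref{thm:price}(ii), the infimum of $J_T$ over all
schemes is $(\Gamma_\beta+o(1))\log T$ as $T\to\infty$. Moreover,
\[
 \Gamma+\beta\GC\leq\Gamma_\beta\leq(1+\beta)\GC.
\]
\end{theorem}

\begin{proof}
For the upper bound, use Proposition~\ref{prop:upper} with $\eps=1/T$, together with
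\eqref{eq:after}. Conversely, if $J_T\leq C\log T$, some agent among the first $T$ is
wrong with probability at most $C(\log T)/T$. Apply Proposition~\ref{prop:lower} with
this value of $\eps$.

The loss term in \eqref{eq:cost} is $\beta$ times the expected sum of
$n_v(x)\ell_\theta(x)$ along the path to a leaf. By Definition~\ref{def:agenda}(ii) it
is at least $\beta\GC$. This gives the left inequality, and immediate agendas give the
right one.
\end{proof}

Chernoff's constant is thus the limit of $\Gamma_\beta/\beta$ as the sponsor ceases to
care about money.

\subsection{A sponsor who never observes the state}\label{sec:settle}

\begin{proposition}\label{prop:settle}
Theorems~\ref{thm:finite}, \ref{thm:price} and~\ref{thm:welfare} remain true if
payments cannot depend on the state, but may depend on later records and on public coin
tosses.
\end{proposition}

\begin{proof}
Given such a scheme, replace each payment by its expectation given the history, the
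agent's record and the state. Then condition on all the coin tosses. This gives a
mixture of schemes of the original kind. If the mixture has a finite budget and risk
at most $\eps$, then components of total weight at least $1-1/L$ have risk at most
$L\eps$. If its risk is zero, almost every component has zero risk. Also $J_T$ is the
average of its values over the components. So the lower bounds continue to hold.

For the constructions, add $2^{-t}$ to every payment offered to agent $t$. This
changes no incentives and makes all payments strictly positive. Suppose that finitely
many agents are owed payments $\tau_i(\cdot)$ that depend on the state. Let $F_n$ be
the matrix whose row $\theta$ is the distribution of the estimate from an inquiry of
length $n$. Since $F_n$ tends to the identity, all the vectors $F_n^{-1}\tau_i$ are
nonnegative for some $n\geq2$. With probability $1/n$, run that inquiry and pay agent
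$i$ the entry of $nF_n^{-1}\tau_i$ indexed by the estimate. Otherwise pay nothing. Her
expected payment in each state is exactly what she was owed.

The agents in this inquiry are owed their insurance, and it is settled in the same
way. Each level occurs with at most half the probability of the preceding one, and
adds at most $C$ agents in expectation given that the preceding one occurs. The chain
therefore ends almost surely and has bounded expected cost.

In Proposition~\ref{prop:upper}, settle once, when the scheme stops or an unexpected
record occurs. In Theorem~\ref{thm:finite}, settle after each inquiry, before checking
the public belief, and at the end of each watch. The amount owed for $r^\theta$ during
a watch is a constant and can be paid at once. The extra information does not affect
either argument.
\end{proof}

\section{Conclusion}

Money moves a herd by buying departures from it, and the number of departures is at
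most proportional to the money spent. When strong evidence is available, finitely many
departures can make the herd correct for sure. When some alternative can only be
excluded in small steps, the budget is logarithmic in the risk. With two states the
sponsor buys the cheapest evidence for the likely state. With more, it must also
choose the order in which questions are settled, because an undecided public is
cheaper to experiment with.

We have determined only the order of the budget when there are three or more states
and the signals are infinite in number or linearly dependent. Our constructions also
rely on the sponsor's choice among agents' best responses. The lower bounds rely on a
public history and public offers. A sponsor who could conceal either would face a
different problem.

\appendix
\section{Auxiliary derivations}\label{app}

Throughout, $x_t$ is the rule used at date $t$ and $P_{\theta,t}=P_\theta^{x_t}$.

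\subsection{How much evidence is needed?}

\begin{lemma}\label{lem:evidence}
Let $j$ be a hard rival of $\theta$. Put $S=\sum_{t\leq T}D_{\theta j}(x_t)$ and
$N=\E\sum_{t\leq T}\alpha_t$. If the first $T$ records are $\eps$-decisive, then
\[
 L-C\leq\E_\theta S\leq CN,\qquad\E_\theta(L-S)_+\leq C(1+\sqrt N).
\]
\end{lemma}

\begin{proof}
Let $Z_t=\log(P_{\theta,t}(r_t)/P_{j,t}(r_t))$ and $Z=\sum_{t\leq T}Z_t$. Since $j$ is
hard, $|Z_t|\leq C$ in state $\theta$, and $\alpha_{j,t}\leq C\alpha_{\theta,t}$. If
there is no departure, then $Z_t=\log((1-\alpha_{\theta,t})/(1-\alpha_{j,t}))$. These
facts give $|Z_t|\leq C\alpha_{\theta,t}$ in that case. So the first two conditional
moments of $|Z_t|$ are at most $C\alpha_{\theta,t}$. The differences
$Z_t-D_{\theta j}(x_t)$ are martingale increments. Hence
\[
 \E_\theta Z=\E_\theta S\leq CN,\qquad\E_\theta(Z-S)^2\leq CN.
\]

Let $E$ be the event that the decisive function equals $a^*(\theta)$. A change of
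measure gives
\[
 \Pr\nolimits_\theta(Z\leq L-y)\leq\Pr\nolimits_\theta(E^c)+e^{L-y}\Pr\nolimits_j(E)
 \leq\frac{\eps}{\pi(\theta)}+\frac{e^{-y}}{\pi(j)}.
\]
The same probability is also at most $e^{L-y}$. Integrate the first bound over $[0,L]$
and the second over $[L,\infty)$. This gives $\E_\theta(L-Z)_+\leq C$, and the
remaining claims follow.
\end{proof}

We also need to relate the informativeness of a rule to the movement of beliefs. Let
$\bar P_t=\sum_\theta\mu_t(\theta)P_{\theta,t}$. Only one record is not a departure.
So when $\mu_t(\theta)>0$, Bayes' rule and Cauchy--Schwarz give
\begin{equation}\label{eq:tv}
 \|P_{\theta,t}-\bar P_t\|
 \leq\frac2{\mu_t(\theta)}\,
 \E\bigl[|\mu_{t+1}(\theta)-\mu_t(\theta)|\,\mathbf1\{t\text{ departs}\}\mid H_t\bigr]
 \leq\frac{2\sqrt{\alpha_t\Delta_t}}{\mu_t(\theta)}.
\end{equation}

\subsection{A finite list of rules}

\begin{lemma}\label{lem:basic}
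With finitely many signals there is a finite set $\mathcal X$ of rules with the
following property. Every rule $x$ is a convex combination
$\sum_{y\in\mathcal X}\lambda(y)y$ such that, for all $\theta,j,\nu$ and $K$,
\begin{gather*}
 \sum_y\lambda(y)\|P^y_\theta-P^y_j\|=\|P^x_\theta-P^x_j\|,\qquad
 \sum_y\lambda(y)\ell_\theta(y)=\ell_\theta(x),\\
 \sum_y\lambda(y)D_{\theta j}(y)\geq D_{\theta j}(x),\qquad
 \sum_y\lambda(y)W(\nu,K,y)\leq W(\nu,K,x).
\end{gather*}
\end{lemma}

\begin{proof}
The rules form a polytope, and $P^x_\theta(r)$ is linear in $x$. The equations
$P^x_\theta(r)=P^x_j(r)$ cut the polytope into finitely many cells. Let $\mathcal X$
consist of their vertices, and write $x$ as a combination of the vertices of a cell
that contains it. On that cell each $|P_\theta(r)-P_j(r)|$ is linear, which gives the
first identity. The loss is linear and relative entropy is convex. Finally, a rule $y$
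with $\lambda(y)>0$ uses only plans that $x$ uses after the same signal. Any array $w$
that induces $x$ therefore induces $y$, and its cost is linear in the rule.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

We may assume that $J_T\leq(\Gamma_\beta+1)L$. Lemma~\ref{lem:depart} and
Cauchy--Schwarz then give
\begin{equation}\label{eq:sums}
 \E\sum_{t\leq T}\alpha_t\leq CL,\qquad
 \E\sum_{t\leq T}\sqrt{\alpha_t\Delta_t}\leq C\sqrt L.
\end{equation}

\smallskip\noindent\emph{Two states.}
Let $\delta=L^{-1/4}$. Take a state $\theta$ with $G_\theta>0$, so that the other
state $j$ is a hard rival. By Lemma~\ref{lem:evidence},
\[
 \E\sum_{t\leq T}\mu_t(\theta)D_{\theta j}(x_t)\geq\pi(\theta)(L-C).
\]
Since $j$ is hard, $D_{\theta j}(x_t)\leq C\|P_{\theta,t}-P_{j,t}\|$. Also
$\mu_t(\theta)\|P_{\theta,t}-P_{j,t}\|=\|P_{j,t}-\bar P_t\|$. By \eqref{eq:tv} and
\eqref{eq:sums}, the dates with $\mu_t(j)\geq\delta$ contribute at most
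$C\sqrt L/\delta$ to the sum.

At any other date, the agent could have produced $r^\theta$. Her probability of not
doing so is at most $\ell_\theta(x_t)/\gamma$ in state $\theta$, and at most $C$ times
this in state $j$. Hence
\[
 b_t\geq\mu_t(\theta)\ell_\theta(x_t)-C\delta\,\ell_\theta(x_t).
\]
Her expected loss is at least $\mu_t(\theta)\ell_\theta(x_t)$, and
$\ell_\theta\geq G_\theta D_{\theta j}$. These dates therefore contribute at least
$(1+\beta)\pi(\theta)G_\theta L-CL^{3/4}$ to $J_T$. The corresponding sets of dates
for the two states are disjoint. Add the two bounds and use
Theorem~\ref{thm:price}(iii), whose proof does not rely on this proposition.

\smallskip\noindent\emph{Finitely many signals.}
Every rival is now hard. Let $\delta=L^{-1/3}$, which is below $\min\pi$ for small
$\eps$. Define the decreasing sets
\[
 K_t=\supp\mu_t,\qquad
 A_t=\{\theta:\mu_s(\theta)\geq\delta\text{ for all }s\leq t\}.
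\]
We build an agenda in four steps.

\smallskip\noindent\emph{Step 1: the tree.}
Imagine an observer who follows the public history. She is told the state at the first
date $t$ at which $\theta\notin A_t$, or $\mu_t(\Theta\setminus A_t)>\sqrt\delta$, or
$t=T+1$. Her information forms a finite tree, whose leaves are the points at which she
is told. At any other node her belief is $\nu_t=\mu_t(\,\cdot\mid A_t)$, and
$\|\nu_t-\mu_t\|\leq2\sqrt\delta$. Attach the set $K_t$ to such a node and the set
$\{\theta\}$ to a leaf. Definition~\ref{def:agenda}(i) holds.

At the date when a state leaves $A_t$, its probability is below $\delta$. So
$\Pr(\theta\notin A_T)\leq m\delta$. The process
$\mu_t(\Theta\setminus A_t)=\Pr(\theta\notin A_t\mid H_t)$ is a submartingale. By
Doob's inequality it exceeds $\sqrt\delta$ by date $T$ with probability at most
$m\sqrt\delta$. The observer is thus told before $T+1$ with probability at most
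$2m\sqrt\delta$.

\smallskip\noindent\emph{Step 2: few rules are inadmissible.}
Decompose $x_t=\sum_y\lambda_t(y)y$ as in Lemma~\ref{lem:basic}. When $A_t$ is
nonempty, let $d_t$ be the total weight on rules that are not admissible at
$(\nu_t,K_t)$. Otherwise put $d_t=0$. A rule can fail to be admissible in two ways.

It may have $P^y_\theta\neq P^y_{\theta'}$ for some $\theta,\theta'\in A_t$. Since
$\mathcal X$ is finite, the distance is then at least $1/C$. By Lemma~\ref{lem:basic}
and \eqref{eq:tv}, such rules have weight at most $C\sqrt{\alpha_t\Delta_t}/\delta$.

Or it may produce a record that is possible in some $\theta\in A_t$ and impossible in
some $j\in K_t$. That record has probability at least $1/C$ in state $\theta$. Because
signals have full support, it contains a test outcome that is impossible in $j$, and
so it removes $j$ from $K_t$. Such rules have weight at most
$(C/\delta)\Pr(K_{t+1}\neq K_t\mid H_t)$.

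The set $K_t$ shrinks at most $m$ times. Together with \eqref{eq:sums}, this gives
\begin{equation}\label{eq:bad}
 \E\sum_{t\leq T}d_t\leq C\sqrt L/\delta.
\end{equation}

\smallskip\noindent\emph{Step 3: purchases before the leaves.}
At each node that is not a leaf, buy $\lambda_t(y)/L$ units of every admissible $y$,
except the rule that never departs. That rule supplies no evidence. Every other rule
in $\mathcal X$ departs with probability at least $1/C$, so the total amount bought is
at most $C\alpha_t/L$. By Lemma~\ref{lem:basic},
\[
 \sum_y\lambda_t(y)W(\mu_t,K_t,y)\leq W(\mu_t,K_t,x_t)\leq b_t.
\]
Replacing $\mu_t$ by $\nu_t$ changes the bracket in \eqref{eq:cost} by at most
$C\sqrt\delta$, by Lemma~\ref{lem:W}. A node is no more likely than its public
history. Using \eqref{eq:sums}, these purchases cost at most $J_T/L+C\sqrt\delta$.

\smallskip\noindent\emph{Step 4: purchases at the leaves.}
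At a leaf, buy whatever evidence is still missing for
Definition~\ref{def:agenda}(ii). By Assumption~\ref{as:id} this costs at most $C$ per
unit. If the observer was told before $T+1$, at most one unit is missing against each
rival. Otherwise, by Lemma~\ref{lem:basic}, the amount missing against a rival $j$ of
$\theta$ is at most
\[
 \frac1L\Bigl(L-\sum_{t\leq T}D_{\theta j}(x_t)\Bigr)_++\frac CL\sum_{t\leq T}d_t.
\]
By Step~1, Lemma~\ref{lem:evidence} and \eqref{eq:bad}, the expected cost at the
leaves is at most $C\sqrt\delta+C/(\delta\sqrt L)$.

We have constructed an agenda with cost at most $J_T/L+CL^{-1/6}$. Its cost is at
least $\Gamma_\beta$, which proves the proposition.\qed

\subsection{Releasing a prescribed amount of information}

\begin{lemma}\label{lem:steer}
Suppose that the $f_\theta$ are linearly independent. Let $\xi(i\mid\theta)>0$ be an
experiment with finitely many labels $i$. There is a procedure, using insured agents
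who do not test, that has finite expected length and ends with label $i$ with
probability $\xi(i\mid\theta)$. As a function of $\theta$, the likelihood of each
history that ends with label $i$ is proportional to $\xi(i\mid\theta)$.
\end{lemma}

\begin{proof}
Consider rules that use two fixed actions. By linear independence, the probabilities
of the first action in the $m$ states can be set to any vector near
$(1/2,\ldots,1/2)$.

Compute beliefs from a uniform reference prior. The experiment splits it into interior
posteriors, and this can be done by a sequence of binary splittings. If the two targets
$b'$ and $b''$ of a splitting coincide, let an agent randomize without regard to her
signal. Otherwise, at a belief $b$ on the segment between them, let the first action
have probability
\[
 \frac12\Bigl(1+\kappa\,\frac{b''(\theta)-b'(\theta)}{b(\theta)}\Bigr)
\]
in state $\theta$. This is feasible for all $\kappa$ up to some $\kappa_0>0$ that
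depends only on the segment. The belief moves to $b\pm\kappa(b''-b')$ with equal
probabilities. Choose the largest $\kappa\leq\kappa_0$ that keeps both points on the
segment.

From any point the walk reaches an endpoint within $\lceil1/\kappa_0\rceil$ steps with
probability at least $2^{-\lceil1/\kappa_0\rceil}$. So its expected length is finite
under the reference prior, and hence in each state. Since beliefs are a martingale,
the endpoints are reached with the required probabilities. At the end the reference
posterior is proportional to $\xi(i\mid\cdot)$, and Bayes' rule gives both claims.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}

Suppose first that there are finitely many signals and the $f_\theta$ are linearly
independent. Fix $\eta>0$. We write $o_\eta(1)$ for a quantity that tends to zero with
$\eta$, uniformly in $\eps$.

At a node $v$, the agenda moves to the child $v'$ with probability
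$p_{v'}\nu_{v'}(\theta)/(p_v\nu_v(\theta))$ in each state $\theta\in\supp\nu_v$. In
other states let it move uniformly. Mix this experiment with the uniform one, giving
the latter weight $\eta$, and call the result $\xi_v$.

The scheme starts at the root. At node $v$, it has $\lceil(1+\eta)n_v(x)L\rceil$
agents follow each rule $x$ bought there. If $K_v\subseteq\supp\mu_t$ it uses the
cheapest offer that induces $x$, and otherwise it uses insurance. It then selects a
child by running $\xi_v$ as in Lemma~\ref{lem:steer}. After the purchases at a leaf it
runs an inquiry of length $\lceil\sqrt L\rceil$. If some action is then correct with
public probability at least $1-\eps$, the scheme stops. If not, it runs a last inquiry
of length $CL$, whose estimate is wrong with probability at most $\eps$ in every
state. The records are $\eps$-decisive by construction.

\smallskip\noindent\emph{Cost of the purchases.}
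The joint distribution of the state and the path does not depend on $\eps$, and it
tends to that of the agenda as $\eta\to0$. Let $\nu_v^\eta$ be the distribution of the
state given that $v$ is reached. Then $\nu^\eta_v\to\nu_v$.

Consider any one of the purchases at $v$, made at date $t$. Each earlier purchase had
the same distribution in all states of $\supp\nu_v$. The other earlier records have
the likelihoods given by Lemma~\ref{lem:steer}. So the restriction of $\mu_t$ to
$\supp\nu_v$ is proportional to that of $\nu_v^\eta$. Given that $v$ is reached, the
expected mass of $\mu_t$ outside $\supp\nu_v$ equals that of $\nu_v^\eta$. Hence
\[
 \E\bigl[\|\mu_t-\nu_v\|\bigm|v\text{ is reached}\bigr]=o_\eta(1).
\]
If the true state is in $\supp\nu_v$, admissibility ensures that no state of $K_v$ has
been excluded, so $K_v\subseteq\supp\mu_t$. By Lemma~\ref{lem:W}, the expected value
of $\tau_t+\beta\ell_t$ exceeds the bracket in \eqref{eq:cost} by at most $o_\eta(1)$.
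The purchases thus cost at most $(V+o_\eta(1))L+O(1)$. Selecting the children has an
expected cost that does not depend on $\eps$, and the first inquiry costs
$O(\sqrt L)$.

\smallskip\noindent\emph{Probability of the last inquiry.}
With probability $1-o_\eta(1)$, the leaf that is reached names the true state
$\theta$. Condition on such a state and path. The records of the purchases are
independent, and they are identically distributed for each rule. By
Definition~\ref{def:agenda}(ii) and the law of large numbers, their log likelihood
ratio against each rival exceeds $(1+\eta/2)L$ with probability tending to one. The
remaining records change it by $O(\sqrt L)$. The first inquiry excludes all the states
that $\theta$ refutes, again with probability tending to one. So the last inquiry is
needed with probability at most $o_\eta(1)+o(1)$.

It follows that $\limsup_{\eps\to0}J_\sigma/L\leq V+o_\eta(1)$. Let $\eta$ tend to
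zero sufficiently slowly with $\eps$.

For an immediate agenda and arbitrary signals, begin with an inquiry of fixed length
whose estimate is wrong with probability at most $\eta$ in each state. Go to a leaf
for the estimated state; we may keep only the cheapest leaf for each state. Insure all
the purchases there. By Lemma~\ref{lem:W} they cost at most $(V+o_\eta(1))L+O(1)$.
Only finitely many rules are used, so their log likelihood ratios against a rival take
finitely many finite values. The rest of the argument is unchanged.\qed

\subsection{Proof of Proposition~\ref{prop:finite}}\label{app:finite}

Start from an agenda with cost at most $\Gamma_\beta+1/n$. Decompose every rule as in
Lemma~\ref{lem:basic}. The components of an admissible rule are admissible, the cost
does not rise, and the evidence does not fall. Let $d$ be the least positive value of
$D_{\theta j}(y)$ over $y\in\mathcal X$, states $\theta$, and their rivals $j$. Along
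each path, stop buying $y$ when its cumulative amount reaches $1/d$. This preserves
Definition~\ref{def:agenda}(ii).

Fix $y$ and let $Y$ be its total amount along the random path. Let $v(z)$ be the first
node at which its cumulative amount exceeds $z$, or the leaf if there is none. For each
integer $i\geq0$ with $i/n<Y$, buy $1/n$ units of $y$ at $v(i/n)$, in place of the
original purchases. This preserves admissibility and does not reduce the evidence.

Let $\kappa_v$ be the bracket in \eqref{eq:cost} for $y$. By Lemma~\ref{lem:W}, it is
a submartingale along the tree and is at most $(1+\beta)M$. With
$\underline z=\lfloor nz\rfloor/n$, optional stopping shows that the new cost of $y$ is
\[
 \int_0^\infty\E\bigl[\kappa_{v(\underline z)}\mathbf1\{\underline z<Y\}\bigr]dz
 \leq\int_0^\infty\E\bigl[\kappa_{v(z)}\mathbf1\{z<Y\}\bigr]dz+\frac{(1+\beta)M}n.
\]
The integral on the right is its old cost.

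Each path now has at most $Cn$ nodes with a purchase. Delete the other nodes, except
the root and the leaves, attaching their children to their parents. Finally, work up
from the leaves. At each node, choose the weights of the children to minimize the
continuation cost while keeping their mean belief fixed. This linear program has $m$
equality constraints, so it has a solution that uses at most $m$ children.\qed

\end{document}
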